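\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Hn}{\mathbb{H}_{n+1}}
\newcommand{\tH}{\tilde{\mathbb{H}}}
\newcommand{\KK}{\mathbb{K}}

\begin{document}

\title{The Henson graphs: a short proof that colorings code jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every finite subgraph $G$ of the Henson graph $\Hn$ has a finite big Ramsey
degree $k(G,n)$. Cholak, Dobrinen and McCoy showed that, when $|G|\ge 2$, there
is a computable finite coloring of the copies of $G$ such that every subcopy of
$\Hn$ with at most $k(G,n)$ colors computes $\emptyset^{(|G|-1)}$. We give a
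short proof, using $k(G,n)+1$ colors. The coding is done by one set of nodes and
the limit lemma. We use neither diaries, nor the characterization of the exact
degrees, nor indivisibility. The only Ramsey-theoretic input is the theorem with
which Zucker proved that the degrees are finite.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
Let $n\ge 2$, let $\Hn$ be the countable universal ultrahomogeneous
$K_{n+1}$-free graph, and let $G$ be a finite $K_{n+1}$-free graph. A
\emph{copy} of $G$ is a set of nodes inducing a graph isomorphic to $G$, and a
\emph{subcopy} is a copy of $\Hn$ inside $\Hn$. The \emph{big Ramsey degree}
$k(G,n)$ is the least $k$ such that every finite coloring of the copies of $G$
takes at most $k$ values on some subcopy. A coloring is \emph{persistent} if
each of its colors appears in every subcopy.
\end{definition}

Dobrinen \cite{D20,D23} proved that $k(G,n)$ exists, and Zucker \cite{Z}
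simplified and generalized her proof. Balko et al.\ \cite{B7} then showed that
$k(G,n)$ counts certain decorated trees, called \emph{diaries}. Our concern is
how hard it is to find a subcopy with at most $k(G,n)$ colors.

\begin{definition}
A sentence $\forall C\,\exists H\,\mathcal R(C,H)$ \emph{codes}
$\emptyset^{(m)}$ if for every $X$ there is a $C\le_T X$ such that
$X^{(m)}\le_T X\oplus H$ whenever $\mathcal R(C,H)$ holds.\footnote{In
\cite{CDM} the oracle $X$ in $X\oplus H$ is left implicit: the case
$X=\emptyset$ is proved and then relativized. Without that oracle not even
Ramsey's theorem would code $\emptyset'$, since a set computed by some subset of
every infinite set is hyperarithmetic \cite{S}.}
\end{definition}

Jockusch \cite{J} showed that Ramsey's theorem for $(m+2)$-tuples codes
$\emptyset^{(m)}$. The main theorem of Cholak, Dobrinen and McCoy \cite{CDM} is
that, for $|G|\ge 2$, the sentence ``$G$ has big Ramsey degree at most $k(G,n)$
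in $\Hn$'' codes $\emptyset^{(|G|-1)}$. We reprove this as
Theorem~\ref{main}. Cholak, Dobrinen and Towsner \cite{CDT} have since given an
arithmetic upper bound. Liu and Patey \cite{LP} have shown that the
corresponding sentence for single nodes in $\mathbb H_3$ does not imply
$\mathsf{ACA}_0$.

The proof in \cite{CDM}, the only earlier one we know of, extends Jockusch's
analysis from homogeneous sets to ``largely $2$-extendable'' families of tuples.
It extracts such a family from a given subcopy with the help of indivisibility.
To see that the family is monochromatic, it constructs a computable diary for
$\Hn$, proves that each finite diary yields a largely $2$-extendable family, and
applies both the Ramsey theorem and the bi-embeddability theorem for diaries
from \cite{B7}.

Here is the present argument. Call a node \emph{late} if it is much larger than
its least neighbor. Every subcopy contains a subcopy of late nodes, and every
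subcopy of late nodes computes $\emptyset^{(|G|-1)}$. By the limit lemma, a copy
of $G$ can use its other $|G|-1$ nodes to guess whether its least node is late.
If it guesses yes, we color it by a computable persistent coloring with $k(G,n)$
colors. If it guesses no, it gets one extra color. The first $k(G,n)$ colors
cannot be avoided. So a subcopy with at most $k(G,n)$ colors avoids the extra
one, and this forces all of its nodes to be late.

The computable persistent coloring is obtained in the Appendix, without
identifying its colors or counting them. Some persistent coloring with $k(G,n)$
colors exists by the definition of $k(G,n)$, and we show that \emph{any} finite
coloring becomes computable when pulled back along a suitable self-embedding of
$\Hn$.

Several ingredients are borrowed. From \cite{CDM} we take the use of the least
neighbor as an additional coordinate, and the plan of combining a persistent
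coloring with a coding coloring. That plan was used earlier for Devlin's theorem
in \cite{ACDMP}. Trading jumps for coordinates by the limit lemma goes back to
\cite{J}, and coding by the gaps of a fast-growing function is standard; see
\cite{S,CP}. The Appendix is an effective version, simplified for Henson graphs,
of Zucker's construction of envelopes of bounded size
\cite[Sections 4 and 5]{Z}. No result of \cite{CDM} is used.

\section{Subcopies of $\Hn$}

Fix $n\ge2$ and any computable presentation of $\Hn$ with node set $\omega$. We
write $N(y)$ for the set of all neighbors of $y$. Throughout, $\tH$ denotes a
subcopy.

A countable $K_{n+1}$-free graph is isomorphic to $\Hn$ iff it has the
\emph{extension property}: for all disjoint finite sets of nodes $U$ and $V$,
with $U$ being $K_n$-free, infinitely many nodes are connected to every node of
$U$ and to no node of $V$. This has two immediate consequences. First, for
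finite $F\subseteq\tH$, the nodes of $\tH\setminus F$ with no neighbor in $F$
form a subcopy. Second, any countable $K_{n+1}$-free graph can be embedded in
$\tH$ one node at a time, with the first node arbitrary and each later node as
large as we please. As in \cite{CDM}, we call this the \emph{greedy algorithm}.

Let $\nu(y)=\min N(y)$. This is a total computable function. The next lemma is
well known and also follows from Folkman's theorem \cite{F}.

\begin{lemma}\label{unbounded}
The function $\nu$ is unbounded on every subcopy.
\end{lemma}

\begin{proof}
Suppose that some subcopy is contained in $N(0)\cup\dots\cup N(l)$. For $i\le l$
let $c_i(\tH)<n$ be the largest size of a clique in $\tH\cap N(i)$. Among the
subcopies contained in this union, choose $\tH$ with $\sum_i c_i(\tH)$ least.
Then no $c_i$ changes when we pass to a subcopy of $\tH$. By the first
consequence above, we can successively choose cliques
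$Q_i\subseteq\tH\cap N(i)$ of size $c_i(\tH)$ which are disjoint and have no
edges between them. Their union is $K_n$-free, so some $y\in\tH$ is connected to
all of it. Now $y\in N(i)$ for some $i\le l$, and $Q_i\cup\{y\}$ contradicts the
definition of $c_i(\tH)$.
\end{proof}

\begin{lemma}\label{cofinite}
If $P\subseteq\omega$ contains all but finitely many neighbors of each node,
then $\tH\cap P$ is a subcopy for every $\tH$.
\end{lemma}

\begin{proof}
Let $U,V\subseteq\tH\cap P$ be as in the extension property. Choose
$w\in\tH\setminus(U\cup V)$ with no neighbor in $U$. Then $U\cup\{w\}$ is
$K_n$-free, so infinitely many nodes of $\tH$ are connected to all of
$U\cup\{w\}$ and none of $V$. They are neighbors of $w$, so all but finitely
many lie in $P$.
\end{proof}

\section{Colorings}\label{colorings}

Fix a set $X$ and an integer $m\ge1$. Let $\mu(x)$ be the least $s$ such that,
for all $i<m$ and $j\le x$, if $\Phi_j^{X^{(i)}}(j)$ halts then it halts within
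$s$ steps. The function $\mu$ is nondecreasing and computable in $X^{(m)}$. If
$g(x)\ge\mu(x)$ for all $x$, then $X^{(i+1)}\le_T X^{(i)}\oplus g$ for each
$i<m$, and hence $X^{(m)}\le_T X\oplus g$.

\begin{definition}
A node $y$ is \emph{late} if $y\ge\mu(\nu(y))$. Let $P$ be the set of late
nodes.
\end{definition}

\begin{lemma}\label{late}
For every subcopy $\tH$:
\begin{enumerate}
\item $\tH\cap P$ is a subcopy;
\item if $\tH\subseteq P$, then $X^{(m)}\le_T X\oplus\tH$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A neighbor $y$ of $w$ has $\nu(y)\le w$, so it is late as soon as
$y\ge\mu(w)$. Apply Lemma~\ref{cofinite}.

(2) Let $g(x)$ be the least $y\in\tH$ with $\nu(y)\ge x$. By
Lemma~\ref{unbounded}, $g$ is total and computable in $\tH$. Since $g(x)$ is
late, $g(x)\ge\mu(\nu(g(x)))\ge\mu(x)$.
\end{proof}

Let $p_0\le_T X^{(m)}$ be the characteristic function of $P$. Applying the limit
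lemma $m$ times, we get $\{0,1\}$-valued functions $p_i\le_T X^{(m-i)}$ with
\[
p_{i-1}(y_0,\dots,y_{i-1})=\lim_{z\to\infty}p_i(y_0,\dots,y_{i-1},z)
\qquad(1\le i\le m).
\]
Thus $p_m$ is an $X$-computable $2$-coloring of $(m+1)$-element sets, which we
list in increasing order. Call a set of nodes \emph{accurate} if
$p_m(y_0,\dots,y_m)=p_0(y_0)$ for all $y_0<\dots<y_m$ in it.

\begin{lemma}\label{accurate}
Let $y\in\tH$, and let $F$ be a nonempty $K_{n+1}$-free graph, finite or
countably infinite. Then $\tH$ contains an accurate copy of $F$ with least node
$y$.
\end{lemma}

\begin{proof}
Run the greedy algorithm starting from $y$. Choose each new node $z$ above the
earlier ones, and so large that $p_i(\bar y,z)=p_{i-1}(\bar y)$ for all
$1\le i\le m$ and all increasing $i$-tuples $\bar y$ of earlier nodes. There are
only finitely many such conditions at each step. For $y_0<\dots<y_m$ in the
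resulting copy,
\[
p_m(y_0,\dots,y_m)=p_{m-1}(y_0,\dots,y_{m-1})=\dots=p_0(y_0).\qedhere
\]
\end{proof}

\section{Finite graphs $G$}

Fix a finite $K_{n+1}$-free graph $G$ with $|G|\ge2$, and let $k=k(G,n)$. The
following is proved in the Appendix.

\begin{theorem}\label{persistent}
There is a computable persistent coloring $D$ of the copies of $G$ in $\Hn$ with
colors $0,\dots,k-1$.
\end{theorem}

We can now prove the theorem of Cholak, Dobrinen and McCoy.

\begin{theorem}\label{main}
For every $X$ there is an $X$-computable coloring $C$ of the copies of $G$ in
$\Hn$, with $k+1$ colors, such that $X^{(|G|-1)}\le_T X\oplus\tH$ for every
subcopy $\tH$ on which $C$ takes at most $k$ values. In particular, for
$X=\emptyset$, the coloring is computable and every such $\tH$ computes
$\emptyset^{(|G|-1)}$.
\end{theorem}

\begin{proof}
Use Section~\ref{colorings} with $m=|G|-1$. For a copy $a$ of $G$, let
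\[
C(a)=\begin{cases}
D(a)&\text{if }p_m(a)=1,\\
k&\text{if }p_m(a)=0.
\end{cases}
\]
Suppose that $C$ takes at most $k$ values on $\tH$. By Lemmas~\ref{late}(1) and
\ref{accurate}, $\tH\cap P$ contains an accurate subcopy. On that subcopy
$p_m=1$, so $C=D$, and all of the colors $0,\dots,k-1$ appear. Therefore the
color $k$ does not appear in $\tH$. That is, $p_m(a)=1$ for every copy $a$ of
$G$ in $\tH$.

By Lemma~\ref{accurate}, each $y\in\tH$ is the least node of an accurate copy
$a\subseteq\tH$ of $G$, and so $p_0(y)=p_m(a)=1$. Thus $\tH\subseteq P$, and
Lemma~\ref{late}(2) applies.
\end{proof}

\begin{corollary}\label{aca}
The sentence ``$G$ has big Ramsey degree at most $k(G,n)$ in $\Hn$'' codes
$\emptyset^{(|G|-1)}$. Every Turing ideal in which it holds is closed under the
jump, and so is a model of $\mathsf{ACA}_0$.
\end{corollary}

\begin{proof}
If $X$ is in the ideal, then so are the coloring $C$ of Theorem~\ref{main} and
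some $\tH$ with at most $k$ colors. Then
$X'\le_T X^{(|G|-1)}\le_T X\oplus\tH$.
\end{proof}

\subsection{Remarks and a question}

Closure of ideals under the jump is also how $\mathsf{ACA}_0$ is obtained in
\cite{CDM}. We make no claim about nonstandard models of $\mathsf{RCA}_0$.

The program for $D$ contains a finite table which we do not determine. For an
explicit description of a persistent coloring one still needs diaries.

The exact value of $k$ was used only to exclude the extra color. This suggests
the following.

\begin{question}
For which $l>k(G,n)$ does the sentence ``$G$ has big Ramsey degree at most $l$
in $\Hn$'' still code $\emptyset'$?
\end{question}

\section{Appendix: A computable persistent coloring}

An \emph{ordered graph} is a $K_{n+1}$-free graph whose nodes are linearly
ordered in type at most $\omega$. For a set of nodes $t$ and a node $x$, we write
$t_{<x}$, $t_{\le x}$ and $t_{>x}$ for the corresponding parts of $t$. Cliques
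in this section are nonempty.

\subsection{Zucker's theorem}

\begin{definition}
Let $A$ and $A'$ be ordered graphs. An \emph{aged embedding} $f\colon A\to A'$
is an increasing map $f$ on nodes, together with maps $f_s$ from subsets of
$A_{<s}$ to subsets of $A'_{<f(s)}$, such that the following hold for all
$s\in A$.
\begin{enumerate}[label=(A\arabic*)]
\item If $r<s$ and $t\subseteq A_{<s}$, then $f_s(t)_{<f(r)}=f_r(t_{<r})$, and
$f(r)\in f_s(t)$ iff $r\in t$.
\item $f_s(N(s)_{<s})=N(f(s))_{<f(s)}$.
\item Let $Z$ be a finite graph on new nodes, with a set $t_z\subseteq A_{<s}$
for each $z\in Z$. The graph obtained from $Z\sqcup A_{<s}$ by connecting each
$z$ to the nodes of $t_z$ is $K_{n+1}$-free iff the graph obtained from
$Z\sqcup A'_{<f(s)}$ by connecting each $z$ to the nodes of $f_s(t_z)$ is
$K_{n+1}$-free.
\end{enumerate}
\end{definition}

This is \cite[Definitions 2.3 and 2.5]{Z} for $K_{n+1}$-free graphs, with each
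binary string replaced by the set of positions of its $1$'s. Zucker also asks
for injectivity and preservation of meets, which follow from (A1). By (A1) and
(A2), $f$ is a graph embedding. Compositions of aged embeddings are aged.

\begin{theorem}[{Zucker \cite[Theorems 2.10 and 3.5]{Z}}]\label{zucker}
There is an ordered graph $\KK$, isomorphic as a graph to $\Hn$, with the
following properties.
\begin{enumerate}
\item Every ordered graph has an aged embedding into $\KK$.
\item For every finite ordered graph $A$ and every finite coloring of the aged
embeddings $A\to\KK$, there is an aged $h\colon\KK\to\KK$ such that the color of
$h\circ f$ is the same for all aged $f\colon A\to\KK$.
\end{enumerate}
\end{theorem}

Neither $\KK$ nor the embeddings given by this theorem will need to be
computable. To apply it, we enlarge $\Hn$ to a computable ordered graph $Y$ in
which every copy of $G$ lies in the range of an aged embedding of bounded size.

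\subsection{Closed sets}

\begin{definition}
A finite nonempty subset $S$ of an ordered graph $Y$ is \emph{closed} if the
following holds. For every clique $R\subseteq Y$ whose largest node $x$ lies
outside $S$ and below $\max S$, there is a clique $R'\subseteq S_{<x}$ with
$|R'|=|R|$ such that $R$ and $R'$ have the same common neighbors in $S_{>x}$.
\end{definition}

\begin{lemma}\label{closed}
If $S$ is closed, then the inclusion $S\to Y$ is the node map of an aged
embedding.
\end{lemma}

\begin{proof}
Let $t\subseteq S$ and $x\in Y$. Say that $u\in S$ \emph{follows $t$ below $x$}
if $u\ge x$ and $N(u)\cap S_{<x}=t_{<x}$. Let $t^+$ consist of $t$ together with
each $x\notin S$ that is connected to some $u$ following $t$ below $x$. For
$s\in S$ and $t\subseteq S_{<s}$, put $f_s(t)=(t^+)_{<s}$. We have
$t^+\cap S=t$, and whether $x\in t^+$ depends only on $t_{\le x}$. This gives
(A1). Next we claim:
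\begin{equation}\label{follow}
\text{if $u$ follows $t$ below $w$, then } N(u)_{<w}=(t^+)_{<w}.
\end{equation}
The two sides agree on $S$, so let $x<w$ lie outside $S$. Then $u$ follows $t$
below $x$, so $x\in N(u)$ implies $x\in t^+$. Conversely, suppose that $u'$
witnesses $x\in t^+$. Closedness for $R=\{x\}$ gives $x'\in S_{<x}$ with the
same neighbors as $x$ in $S_{>x}$. So $x'$ is connected to $u'$. Since $u$ and
$u'$ have the same neighbors in $S_{<x}$, the node $x'$ is connected to $u$, and
therefore so is $x$. This proves \eqref{follow}. The case $u=w=s$ and
$t=N(s)\cap S_{<s}$ is (A2).

In (A3), the first graph is an induced subgraph of the second. Suppose that the
second contains an $(n+1)$-clique $Z_0\cup R$, where $Z_0\subseteq Z$ and
$R\subseteq Y_{<s}$. If $R\subseteq S$, this clique lies in the first graph.
Otherwise let $x=\max(R\setminus S)$, and let $R'$ be given by closedness for
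$R_{\le x}$. For each $z\in Z_0$ we have $R\subseteq t_z^+$; choose $u_z$
witnessing $x\in t_z^+$. By \eqref{follow} with $w=x$, the node $u_z$ is
connected to all of $R_{\le x}$, and hence to all of $R'$. So
$R'\subseteq N(u_z)\cap S_{<x}\subseteq t_z$. The nodes of $R_{>x}$ are also
common neighbors of $R_{\le x}$ in $S_{>x}$, so they are connected to all of
$R'$. Thus $Z_0\cup R'\cup R_{>x}$ is an $(n+1)$-clique in the first graph.
\end{proof}

\subsection{The graph $Y$}

Start with $\Hn$, whose nodes we call \emph{old}. For each clique $Q$ of $\Hn$,
add a \emph{block} $Q^*$, which is a clique of $|Q|$ \emph{new} nodes. Connect
every node of $Q^*$ to each old common neighbor of $Q$ above $\max Q$, and add no
other edges. Immediately before each old node $v$, list the finitely many blocks
$Q^*$ with $\max Q=v$, one after another in some computable order.

The result is a computable graph $Y$, ordered in type $\omega$. Each block is an
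interval, and all of its nodes have the same old neighbors. The earlier neighbors
of a new node lie in its own block.

\begin{lemma}\label{block}
Let $R$ be a clique of $Y$ with largest node $x$. There is a block $B$, either
containing $x$ or lying below $x$, such that $|B|\ge|R|$ and $B$ has the same
common neighbors as $R$ among the old nodes above $x$. In particular, $Y$ is
$K_{n+1}$-free.
\end{lemma}

\begin{proof}
If $x$ is new, its block contains $R$ and will do. Suppose that $x$ is old. Then
$R$ meets at most one block $Q^*$; let $Q=\emptyset$ if it meets none. Every old
node of $R$ lies above $Q$ and is connected to all of $Q$. So $Q$ and the old
nodes of $R$ together form a clique $Q_1$ of $\Hn$, with $\max Q_1=x$ and
$|Q_1|\ge|R|$. An old node above $x$ is a common neighbor of $R$ iff it is one of
$Q_1$, iff it is one of $Q_1^*$. Take $B=Q_1^*$. The last assertion holds because
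blocks have at most $n$ nodes.
\end{proof}

Let $a$ be a finite nonempty set of old nodes. Call two blocks below $\max a$
\emph{equivalent} if they have the same size and the same neighbors in $a$. Let
$S(a)$ consist of $a$ and the first block of each equivalence class. The map
$a\mapsto S(a)$ is computable, and $|S(a)|\le|a|+n^2 2^{|a|}$.

\begin{lemma}\label{bounded}
The set $S=S(a)$ is closed.
\end{lemma}

\begin{proof}
Let $R$ be a clique whose largest node $x$ lies outside $S$ and below
$\max S=\max a$. Take $B$ from Lemma~\ref{block}, and let $B'\subseteq S$ be the
first block equivalent to $B$. Since $x\notin B'$, the block $B'$ lies below $x$.
Let $R'$ be any subset of $B'$ of size $|R|$. Then $R'$, $B'$, $B$ and $R$ all
have the same common neighbors in $a_{>x}$.

Any other node $u\in S_{>x}$ is new. Its block is contained in $S$, so it omits
$x$ and lies above $x$. Hence $u$ has no neighbor in $Y_{\le x}$, and is a common
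neighbor of neither $R$ nor $R'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{persistent}]
By the minimality of $k$, some finite coloring of the copies of $G$ takes at
least $k$ values on every subcopy. It takes exactly $k$ values on some subcopy.
Identifying that subcopy with $\KK$, we get a persistent coloring $\chi$ of the
copies of $G$ in $\KK$ with colors $0,\dots,k-1$.

For a copy $a$ of $G$ in $\Hn$, let $\tau(a)$ be the isomorphism type of the
ordered graph $S(a)$ with the subset $a$ distinguished. The function $\tau$ is
computable, and its range is finite because $|S(a)|$ is bounded. Choose a
representative $(A,b)$ of each value of $\tau$.

There is an aged $h\colon\KK\to\KK$ such that, for each representative $(A,b)$,
the color $\chi(hf[b])$ is the same for all aged $f\colon A\to\KK$. To see this,
start with the identity and treat the representatives in turn. Given the current
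$h$, apply Theorem~\ref{zucker}(2) to the coloring $f\mapsto\chi(hf[b])$ to get
$h'$, and replace $h$ by $hh'$.

Fix an aged $e\colon Y\to\KK$, by Theorem~\ref{zucker}(1), and put
\[
D(a)=\chi(he[a]).
\]
The map $he$ sends subcopies of $\Hn$ to subcopies of $\KK$, so $D$ is
persistent, with colors $0,\dots,k-1$. If $(A,b)$ represents $\tau(a)$, then
Lemmas~\ref{closed} and \ref{bounded} give an aged $f\colon A\to Y$ with
$f[b]=a$. Since $ef\colon A\to\KK$ is aged, $D(a)=\chi(h(ef)[b])$ depends only on
$\tau(a)$. So $D$ is $\tau$ followed by a function with finite domain, and is
computable.
\end{proof}

\end{document}
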